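\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{On the linearization problem for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of rank at least two. We construct
a finite dihedral group of automorphisms of the enveloping algebra
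$\mathfrak{U}\g$ that is not conjugate to any group of Lie algebra
automorphisms of $\g$. This answers a question of Tikaradze. Together with
Fleury's theorem on $\mathfrak{sl}_2$, it decides for every simple $\g$
whether all finite group actions on $\mathfrak{U}\g$ are linearizable.
We obtain a continuum of such actions of a single dihedral group. Their
fixed rings are pairwise Morita inequivalent, and none is Morita equivalent
to the fixed ring of a finite group of Lie algebra automorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a semisimple Lie algebra over $\mathbb{C}$. The group
$\Aut(\mathfrak{U}\g)$ of $\C$-algebra automorphisms of its enveloping
algebra is much larger than $\Aut(\g)$, and one would like to know whether
it contains essentially new finite subgroups. Call a subgroup
\emph{linearizable} if it is conjugate in $\Aut(\mathfrak{U}\g)$ to a
subgroup of $\Aut(\g)$. The following question was raised by Tikaradze
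\cite[Remark 1]{T1}, with simple $\g$ as the main case.

\begin{question}\label{Q}
Is every finite subgroup of $\Aut(\mathfrak{U}\g)$ linearizable?
\end{question}

The known results point towards rigidity. For $\g=\mathfrak{sl}_2$ the
answer is positive by the work of Fleury \cite{F}; see the account in
\cite{T1}. For any semisimple $\g$, every finite subgroup
$\Gamma\subset\Aut(\mathfrak{U}\g)$ embeds in $\Aut(\g)$ as an abstract
group \cite{T1}. Alev and Polo \cite{AP} showed that the fixed ring
$(\mathfrak{U}\g)^\Gamma$ is not an enveloping algebra unless $\Gamma$ is
trivial. Caldero \cite{Cal} showed that this ring determines $\g$, and by
\cite{T2} its derived category determines both $\g$ and $\Gamma$.

We show that the answer to Question \ref{Q} is nevertheless negative for
every simple Lie algebra other than $\mathfrak{sl}_2$.

\begin{theorem}\label{main}
Let $\g$ be a complex semisimple Lie algebra with a simple ideal of rank at
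least $2$. Then there is a finite dihedral group $\Gamma$ such that
$\Aut(\mathfrak{U}\g)$ contains a continuum of pairwise non-conjugate
subgroups isomorphic to $\Gamma$, none of which is linearizable.
\end{theorem}

For $\g=\mathfrak{sp}_4$, $\mathfrak{sl}_3$ and $G_2$, our group $\Gamma$
has order $6$, $8$ and $10$ respectively. For comparison, a given finite
group has only finitely many embeddings in $\Aut(\g)$ up to conjugacy.
Theorem \ref{main} follows from a stronger statement about fixed rings.
Morita equivalences are always assumed to be $\C$-linear.

\begin{theorem}\label{morita}
The subgroups in Theorem \ref{main} can be chosen so that their fixed rings
are pairwise Morita inequivalent, and none of these rings is Morita
equivalent to $(\mathfrak{U}\g)^{\Gamma'}$ for any finite subgroup
$\Gamma'\subset\Aut(\g)$.
\end{theorem}

The actions are explicit. We conjugate a dihedral subgroup of $\Aut(\g)$ by
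an automorphism of a localization of $\mathfrak{U}\g$, chosen so that all
denominators cancel. A cancellation of denominators is also behind the wild
automorphisms of Nagata and Joseph \cite{J}. To show that the resulting
action is not linearizable we reduce modulo a large prime, following
Belov-Kanel and Kontsevich \cite{BK} and Tikaradze \cite{T1}, \cite{T2}. The
center of the reduction is a Poisson algebra. From the cotangent spaces of
its symplectic leaves we extract a skew-hermitian module of rank two over a
ring in two variables. For a linear action this module has an orthogonal
basis, and for our action it does not.

Vector bundles were proposed as obstructions to linearization on affine
space by Bass and Haboush \cite{BH}. They led to the examples of Schwarz
\cite{S}, Masuda and Petrie \cite{MP}, and Freudenburg and Moser-Jauslin
\cite{FM}; the last of these was recently carried over to free metabelian
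algebras \cite{NU}. Our degree argument for the absence of an orthogonal
basis is modeled on the examples of Ojanguren and Sridharan \cite{OS} and of
Parimala \cite{P}.

\begin{remark}
All our actions become linearizable in the skew field of fractions of
$\mathfrak{U}\g$. We do not decide whether every finite \emph{cyclic}
subgroup is linearizable, and we do not treat direct sums of several copies
of $\mathfrak{sl}_2$.
\end{remark}

Throughout, $\g$ is semisimple, $U=\mathfrak{U}\g$, and $Z(A)$ is the center
of a ring $A$. We write $G$ for the simply connected group of $\g$, $\h$ for
a Cartan subalgebra, $W$ for the Weyl group, and $\g_\mu$, $h_\mu$ for the
root space and the coroot of a root $\mu$.

\section{Lemmas on the center modulo $p$}

Fix a Chevalley $\mathbb{Z}$-form of $\g$, and write $\g_R$, $U_R$ for the
corresponding algebras over a ring $R$. By a theorem of Cassels \cite{Cas},
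the field generated by finitely many nonzero complex numbers embeds in
$\mathbb{Q}_p$ for infinitely many primes $p$, in such a way that these
numbers become units of $\mathbb{Z}_p$. We apply this to the coefficients of
the finitely many elements and automorphisms under discussion, and we take
$p$ as large as needed. Such a prime, together with the embedding, is called
\emph{suitable}. All our data are then defined over $\mathbb{Z}_p$, and we
denote their reductions by the same letters. Put
$$\kk=\overline{\mathbb{F}}_p,\qquad \cZ=Z(U_\kk),\qquad Y=\Spec\cZ .$$

If $u,v\in Z(U_{\mathbb{F}_p})$ have lifts
$\tilde u,\tilde v\in U_{\mathbb{Z}_p}$, put
$\{u,v\}=\frac1p[\tilde u,\tilde v]\bmod p$. This extends to a $\kk$-linear
Poisson bracket on $\cZ$, preserved by the reductions of automorphisms of
$U$. Let $\xi:\g_\kk\to\cZ$ be the $\kk$-linear map such that
$\xi(b)=b^p-b^{[p]}$ for $b\in\g_{\mathbb{F}_p}$. It commutes with the
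reductions of automorphisms of $\g$. Let $\cZ_0\subset\cZ$ be the $\kk$-span
of the reduction of $Z(U_{\mathbb{Z}_p})$. We identify $Z(U)=\C[\h^*]^W$ and
$\cZ_0=\kk[\h^*]^W$ by the Harish-Chandra isomorphism, normalized so that
$W$ acts linearly. Let $\wp:\h_\kk^*\to\h_\kk^*$ be given in
$\mathbb{F}_p$-rational coordinates by
$\lambda_i\mapsto\lambda_i^p-\lambda_i$. We use the following known facts.

\begin{itemize}
\item[(Z1)] The ring $\cZ$ is a normal domain \cite{Za}. It is finite over
$\Sym\g_\kk$, which is embedded by $\xi$, and
$\cZ=\Sym\g_\kk\otimes_{(\Sym\g_\kk)^G}\cZ_0$. Here an invariant polynomial
$F$ is identified with the function $\lambda\mapsto F(\wp(\lambda))$ in
$\cZ_0$ (\cite{V}, \cite{MR}).
\item[(Z2)] The subalgebra $\cZ_0$ is Poisson central, and
$\{\xi(b),\xi(b')\}=-\xi([b,b'])$ (\cite{KR}; see \cite[Lemma 1]{T1}).
\end{itemize}

Call a linear map $\xi':\g_\kk\to\cZ$ a \emph{coordinate map} if
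$\{\xi'(b),\xi'(b')\}=-\xi'([b,b'])$ and $\cZ$ is generated by
$\xi'(\g_\kk)$ together with Poisson central elements. For instance,
$\psi^{-1}\xi$ is a coordinate map for any Poisson automorphism $\psi$ of
$\cZ$. The next lemma is a version of the construction in \cite{T1}.

\begin{lemma}\label{tangent}
Let $\m\subset\cZ$ be a maximal ideal containing $\xi(\g_\kk)$. Then $\xi$
induces an injection $\g_\kk\to\m/\m^2$. For any coordinate map $\xi'$ there
is $\phi\in\Aut(\g_\kk)$ such that $\xi'\phi\equiv\xi \bmod \m^2$.
\end{lemma}

\begin{proof}
The first claim follows from (Z1), because invariant polynomials have no
linear terms. By (Z2) all Poisson brackets lie in $\m$. Hence $\m/\m^2$ is a
Lie algebra, and $\xi'(\g_\kk)\subset\m$ since $\g_\kk$ is perfect. This Lie
algebra is spanned by central elements and the image of $\xi'$, so that
image is its derived algebra. The same holds for $\xi$. By a dimension count,
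$-\xi$ and $-\xi'$ induce two isomorphisms of $\g_\kk$ onto the derived
algebra.
\end{proof}

Next we define our invariant. Let $j:\cZ\to\Lambda$ be a homomorphism to a
commutative $\kk$-domain, and let $J$ be the kernel of the induced map
$\cZ\otimes_\kk\Lambda\to\Lambda$. The formula $\omega(u,v)=j(\{u,v\})$
defines an alternating $\Lambda$-bilinear form on $J/J^2$. Let $T(j)$ be the
quotient of $J/J^2$ by the radical of $\omega$. For $u\in\cZ$, write
$du\in T(j)$ for the class of $u-j(u)$. This construction commutes with
localization. If a group acts on $\Lambda$, acts on $\cZ$ by Poisson
automorphisms, and $j$ is equivariant, then the group acts semilinearly on
$T(j)$. For any coordinate map $\xi'$, the map $b\mapsto d\xi'(b)$ gives an
isomorphism
\begin{equation}\label{Tj}
T(j)\cong(\g_\kk\otimes\Lambda)\big/
\bigl(\text{radical of the form } (b,b')\mapsto -j\xi'([b,b'])\bigr),
\end{equation}
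under which $\omega$ is induced by the indicated form.

We shall need the action on $T(j)$ of certain exponential automorphisms.
Recall that the powers of a nonzero locally ad-nilpotent element of $U$ form
an Ore set.

\begin{lemma}\label{exp}
Let $x,e_1,e_2\in U$ be commuting elements, where $e_1,e_2$ are root vectors
and $x$ is either a root vector or a nonconstant central element. Let
$\delta\in Z(U)$ and $N\geq0$. Put
$$r(x)=\frac{(1+x)^N}{1-x},\qquad
f=\delta^2r(x)e_1e_2\in U'=U[(1-x^2)^{-1}].$$
Then $\ad f$ is locally nilpotent on $U'$. For suitable $p$, the
automorphism $E=\exp(\ad f)$ induces a Poisson automorphism of
$\cZ'=\cZ[(1-x^{2p})^{-1}]$ with the following properties.
\begin{itemize}
\item[(a)] Let $j:\cZ'\to\Lambda$ be a homomorphism that kills $\xi(e_1)$
and $\xi(e_2)$. Then $jE=j$, and $E$ acts on $T(j)$ by
$$v\mapsto v-A\bigl(\omega(d_1,v)\,d_2+\omega(d_2,v)\,d_1\bigr),$$
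where $d_i=d\xi(e_i)$ and $A=j(\delta^{2p}r(x^p))$.
\item[(b)] If $\m\subset\cZ'$ is a maximal ideal containing $\xi(\g_\kk)$,
then $E(u)\equiv u\bmod\m^2$ for all $u\in\cZ'$.
\end{itemize}
\end{lemma}

\begin{proof}
Left and right multiplications by $\delta,x,e_1,e_2,(1-x^2)^{-1}$ generate a
commutative algebra of operators on $U'$. In this algebra $\ad f$ lies in
the ideal generated by the locally nilpotent operators $\ad x$, $\ad e_1$,
$\ad e_2$. So it is locally nilpotent.

Choose $n\geq2$ with $(\ad f)^n\g=0$, and let $p>n$. If $s$ is an
indeterminate, then $\exp(s\ad f)$ preserves $U'_{\mathbb{Z}_p}[s]$, as one
sees on generators. Thus the operators $(\ad f)^i/i!$ have reductions $D_i$
modulo $p$. They preserve the center $\cZ'$ of $U'_\kk$, because
$\sum s^iD_i$ is an automorphism of $U'_\kk[s]$. We have
$D_iD_l=\binom{i+l}{i}D_{i+l}$, and $D_1$ vanishes on $\cZ'$. Therefore, on
$\cZ'$, we have $D_i=0$ for $p\nmid i$, and $D_{pi}=D_p^i/i!$ for $i<p$.

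Modulo $p$, the element
$$f^p=\delta^{2p}r(x^p)\xi(e_1)\xi(e_2)$$
is central. In $\mathbb{Z}[L,R]$ the polynomial $(L-R)^p-(L^p-R^p)$ is
divisible by $p(L-R)$. Hence
$(\ad f)^p\tilde u\equiv[f^p,\tilde u]\bmod p^2$ whenever $\tilde u$ is
central modulo $p$. Since $(p-1)!\equiv-1$, the restriction of $D_p$ to
$\cZ'$ is $\partial=-\{f^p,\cdot\,\}$. The image of $b^p-b^{[p]}$ under
$\exp(s\ad f)$ has degree less than $pn$ in $s$. Consequently
\begin{equation}\label{Eu}
E(u)=\sum_{i<n}\partial^i(u)/i!\qquad\text{for }u\in\xi(\g_\kk)+\cZ_0,
\end{equation}
and these elements generate $\cZ$.

In case (a) we have $f^p\in J^2$. So $\partial$ takes values in $J$, which
gives $jE=j$. On $T(j)$ it induces the map
$v\mapsto-A(\omega(d_1,v)d_2+\omega(d_2,v)d_1)$. The square of this map is
zero because $\omega(d_1,d_2)=0$, so \eqref{Eu} gives the formula. In case
(b) we have $f^p\in\m^2$ and all brackets lie in $\m$, so $\partial$ takes
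values in $\m^2$.
\end{proof}

\section{Equivalences of fixed rings}

Call a finite subgroup $\Gamma\subset\Aut(U)$ \emph{small} if, for suitable
$p$, the fixed locus in $Y$ of every nontrivial element of $\Gamma$ has
codimension at least $2$.

Finite subgroups of $\Aut(\g)$ are small. Indeed, if an automorphism of
finite order had a hyperplane of $\g$ as its fixed space, its remaining
eigenspace would be a one-dimensional ideal. So the fixed space of a
nontrivial element has codimension at least $2$ in $\g$, and hence in
$\g_\kk^*$. It remains to use the finite equivariant map $Y\to\g_\kk^*$.

The following lemma is essentially contained in \cite{T2}. We include a
proof, since we need to keep track of the center in characteristic zero.

\begin{lemma}\label{lift}
Let $\Gamma,\Gamma'\subset\Aut(U)$ be small finite subgroups. Then
$Z(U^\Gamma)=Z(U)^\Gamma$, and likewise for $\Gamma'$. Suppose that a Morita
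equivalence between $U^\Gamma$ and $U^{\Gamma'}$ induces the isomorphism
$\kappa:Z(U)^\Gamma\to Z(U)^{\Gamma'}$, and let
$\varepsilon\in Z(U)^\Gamma$. Then for suitable $p$ there is a Poisson
automorphism $\psi$ of $\cZ$ such that $\psi\Gamma\psi^{-1}=\Gamma'$ and
$\psi(\varepsilon)=\kappa(\varepsilon)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts faithfully on the fraction field $F$ of $\cZ$. By
Galois descent, $U_\kk\otimes_{\cZ}F$ is spanned over $F$ by $U_\kk^\Gamma$.
Hence $Z(U_\kk^\Gamma)=\cZ^\Gamma$. Taking invariants commutes with
reduction, as $p\nmid|\Gamma|$. So an element of $Z(U^\Gamma)$ is central in
$U$ modulo every suitable prime, and therefore it is central in $U$.

The Morita equivalence is given by an isomorphism
$U^{\Gamma'}\cong eM_n(U^\Gamma)e$, where $e$ is a full idempotent. By
\cite{MS}, both sides come from finitely generated algebras over a finitely
generated subring of $\C$. So the isomorphism and the fullness of $e$ hold
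over $\mathbb{Z}_p$ for suitable $p$. If
$\tilde u,\tilde v\in U_{\mathbb{Z}_p}^\Gamma$ are central modulo $p$, then
$[e\tilde ue,e\tilde ve]\equiv e[\tilde u,\tilde v]e\bmod p^2$. We thus
obtain a Poisson isomorphism $\cZ^\Gamma\cong\cZ^{\Gamma'}$ that takes
$\varepsilon$ to $\kappa(\varepsilon)$.

Let $Y_{\rm reg}\subset Y$ be the preimage of the set of regular elements of
$\g_\kk^*$. By (Z1) and Kostant's theorems, which hold for large $p$
\cite{V}, it is smooth over $\Spec\cZ_0\cong\mathbb{A}^l$ and has a section.
This section gives a smooth surjection
$G_\kk\times\mathbb{A}^l\to Y_{\rm reg}$ whose geometric generic fiber is a
torus. So a connected \'etale cover of $Y_{\rm reg}$ pulls back to a
connected cover of $G_\kk\times\mathbb{G}_a^l$. A connected Galois \'etale
cover of degree prime to $p$ of a connected algebraic group is a central
isogeny \cite[Proposition 1.1]{BS}. Since $G$ is simply connected, it
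follows that $Y_{\rm reg}$ has no nontrivial connected Galois \'etale cover
of degree prime to $p$.

Now identify $\cZ^\Gamma$ with $\cZ^{\Gamma'}$. The two copies of $F$ give
Galois extensions $F_1,F_2$ of the fraction field of this ring, which we
place in one algebraic closure. They have degrees prime to $p$, and by
smallness they are unramified in codimension one. By purity of the branch
locus, $F_1F_2/F_i$ defines a Galois \'etale cover of $Y_{\rm reg}$ of
degree prime to $p$, for $i=1,2$. Hence $F_1=F_2$. Passing to integral
closures, we extend $\cZ^\Gamma\cong\cZ^{\Gamma'}$ to an automorphism $\psi$
of $\cZ$ with $\psi\Gamma\psi^{-1}=\Gamma'$. It is Poisson, because
derivations extend uniquely to finite separable field extensions.
\end{proof}

\section{The actions $\rho_\delta$}

From now on $\g$ has a simple ideal $\g_1$ of rank at least $2$. The
automorphisms of $\g$ chosen below act trivially on the complementary ideal.

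If $\g_1=\mathfrak{sl}_3$, we say that we are in type $A_2$. Otherwise the
Dynkin diagram of $\g_1$ has a subdiagram of type $B_2$, $G_2$ or $A_3$, and
we fix one. Denote the simple roots of the chosen diagram, in order, by
$\alpha_1,\alpha_2$ (and $\alpha_3$ in type $A_3$). The table lists its
highest root $\theta$, the root $\beta=\theta-\alpha_1$, and an integer $m$.
$$
\begin{array}{l|c|c|c}
\text{type}&\theta&\beta&m\\ \hline
A_2&\alpha_1+\alpha_2&\alpha_2&2\\
B_2\ (\alpha_1\text{ short})&2\alpha_1+\alpha_2&\alpha_1+\alpha_2&3\\
G_2\ (\alpha_1\text{ long})&2\alpha_1+3\alpha_2&\alpha_1+3\alpha_2&5\\
A_3&\alpha_1+\alpha_2+\alpha_3&\alpha_2+\alpha_3&5
\end{array}
$$
Let $\eta$ be a primitive $m$-th root of unity. Let $\gamma$ be the element
of the adjoint torus that acts by $\eta^{-1}$ on $\g_{\alpha_1}$ and
$\g_{\alpha_2}$, by $\eta^2$ on $\g_{\alpha_3}$ in type $A_3$, and by
$\exp(2\pi i/\ell)$ on the remaining simple root spaces of $\g_1$. Here
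$\ell>5$ is a prime larger than the height of every root.

Put $\ft=\{h\in\h\cap\g_1:\theta(h)=0\}$. Let $\iota$ be a Chevalley
involution of $\g_1$, and choose an $\mathfrak{sl}_2$-triple
$e_\theta,h_\theta,f_\theta$ with $\iota(e_\theta)=-f_\theta$. The
representative $n_\theta=\exp(\frac\pi2\ad(e_\theta-f_\theta))$ of the
reflection $s_\theta$ commutes with $\iota$. The product $\iota n_\theta$
fixes the triple, and its square is $\exp(\pi i\ad h_\theta)$. Therefore
$$\tau=\iota n_\theta\exp(\tfrac{\pi i}2\ad h_\theta)$$
is an involution. It fixes $h_\theta$, acts by $-1$ on $e_\theta$,
$f_\theta$ and $\ft$, and maps $\g_\mu$ to $\g_{-s_\theta\mu}$ for each root
$\mu$ of $\g_1$. As $\gamma$ fixes $e_\theta$, we have
$\tau\gamma\tau=\gamma^{-1}$.

Choose nonzero $e_1\in\g_\beta$ and $e_2\in\g_{\alpha_2}$, with $e_1=e_2$ in
type $A_2$. On a root space of $\g_1$ outside the chosen subsystem, the
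eigenvalue of $\gamma$ has order divisible by $\ell$. So the following
properties can be read off from the table.

\begin{itemize}
\item[(P1)] The only root spaces of $\g_1$ fixed by $\gamma$ are
$\g_{\pm\theta}$. In particular $[\ft,\g^\gamma]=0$.
\item[(P2)] The $\eta$-eigenspace of $\gamma$ is $M_1\oplus M_2$. Here
$M_1=\g_\beta\oplus\g_{\beta-\theta}$, while $M_2=\tau M_1$ in type $A_2$
and $M_2=\g_{-\alpha_2}$ otherwise. The algebra $\ft$ acts on $M_1$ and
$M_2$ by two distinct weights. We have $e_1\in M_1$ and $\tau e_2\in M_2$.
\item[(P3)] The elements $e_\theta,e_1,e_2$ commute, and $\gamma$ fixes
$e_1e_2$. The bracket $[e_1,\tau e_1]$ is a nonzero multiple of $e_\theta$.
Outside type $A_2$, the bracket $[e_2,\tau e_2]$ is a nonzero multiple of
$h_{\alpha_2}\in\ft$.
\end{itemize}

Outside type $A_2$, put $\Gamma^+=\langle\gamma\rangle$. In type $A_2$, let
$\sigma$ be the torus element that acts by $-1$ on $\g_{\alpha_1}$ and by
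$1$ on $\g_{\alpha_2}$, and put $\Gamma^+=\langle\gamma,\sigma\rangle$; note
that $(\sigma\tau)^2=\gamma$. In all cases
$$\Gamma=\Gamma^+\rtimes\langle\tau\rangle\subset\Aut(\g)$$
is a finite dihedral group.

We now twist its action on $U$ by means of a nonzero element
$\delta\in Z(U)^\Gamma$. Outside type $A_2$, put $x=e_\theta$. In type
$A_2$, put $x=\delta c_3$, where $c_3\in Z(\mathfrak{U}\g_1)$ corresponds to
the function $\operatorname{tr}\lambda^3$. In all cases $\tau(x)=-x$, and
$\Gamma^+$ fixes $x$ and $H=e_1e_2$. The operator $\ad H$ is locally
nilpotent, so we may choose $N\geq2$ with $(\ad H)^N(\tau H)=0$. With the
notation of Lemma \ref{exp}, put
$$f_+=\delta^2r(x)H,\qquad f_-=\tau(f_+)=\delta^2r(-x)\,\tau H,\qquad
E_\pm=\exp(\ad f_\pm).$$
Let $E=E_+E_-$, and define a faithful action of $\Gamma$ on
$U'=U[(1-x^2)^{-1}]$ by
$$\rho_\delta(g)=EgE^{-1},\qquad g\in\Gamma .$$

\begin{lemma}\label{action}
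The action $\rho_\delta$ preserves $U$. We have $\rho_\delta(g)=g$ for
$g\in\Gamma^+$, and $\rho_\delta(g)u\equiv gu\bmod\delta^2U$ for all
$g\in\Gamma$ and $u\in U$. The subgroup
$\Gamma_\delta=\rho_\delta(\Gamma)\subset\Aut(U)$ is small, and it acts on
$Z(U)$ in the same way as $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma^+$ fixes $f_\pm$, so it commutes with $E$. Since
$\tau E_\pm\tau=E_\mp$, we have
$$\rho_\delta(\tau)=\Phi\tau,\qquad \Phi=E_+E_-E_+^{-1}E_-^{-1},\qquad
\tau\Phi\tau=\Phi^{-1}.$$
Put $U_\pm=U[(1\pm x)^{-1}]$. Then $U_+\cap U_-=U$, because any power of
$1+x$ and any power of $1-x$ generate the unit ideal of $\C[x]$.

The element $x$ commutes with $H$ and with $\tau H$. Hence
$$E_+(f_-)=\delta^2\,\frac{(1-x)^N}{1+x}\sum_{i<N}
\frac{\delta^{2i}r(x)^i}{i!}\,(\ad H)^i(\tau H).$$
The powers of $1-x$ in the denominators cancel, so both $f_-$ and $E_+(f_-)$
lie in $\delta^2U_+$. Now
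$\Phi=\exp(\ad E_+(f_-))\exp(-\ad f_-)$. It follows that
$\Phi^{\pm1}(u)-u\in\delta^2U_+$ for all $u\in U$. Conjugating by $\tau$
gives the same statement with $U_-$ in place of $U_+$. Thus
$\Phi^{\pm1}(u)-u\in\delta^2U$, which proves the first two sentences of the
lemma.

The automorphisms $E_\pm$ fix $Z(U)$ and $x$. So for $g\notin\Gamma^+$ the
automorphism $\rho_\delta(g)$ changes the sign of $x^p$. Its fixed points in
$Y$ therefore lie in $\Spec\cZ'$, where it is conjugate to $g$. Since
$\Gamma$ is small, so is $\Gamma_\delta$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sp}_4$, with roots $\pm2\epsilon_i$ and
$\pm\epsilon_1\pm\epsilon_2$. Then $x,e_1,e_2$ are root vectors for
$2\epsilon_1$, $\epsilon_1+\epsilon_2$, $2\epsilon_2$, and $\gamma$ has
order $3$. We have $(\ad H)^2(\tau e_1)=(\ad H)^3(\tau e_2)=0$, so we may
take $N=4$. For $\delta=1$ we get
$$E_+=\exp\ad\Bigl(\frac{(1+x)^4}{1-x}\,e_1e_2\Bigr),\qquad
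E_-=\tau E_+\tau .$$
The automorphisms $\gamma$ and $E_+E_-E_+^{-1}E_-^{-1}\tau$ generate a
subgroup $S_3\subset\Aut(\mathfrak{U}\mathfrak{sp}_4)$. The next section
shows that it is not linearizable.
\end{example}

\section{The proof}

Choose a nonzero rational weight $\varpi$ of $\g_1$ with
$\varpi(h_\beta)=0$. Outside type $A_2$, require also that
$\varpi(h_{\alpha_2})\neq0$. For $a\in\C$, let $V_a\subset\Spec Z(U)$ be the
image of the line $a\beta+\C\varpi\subset\h^*$. Both theorems will follow
from the next statement.

\begin{proposition}\label{key}
Let $\delta,\varepsilon\in Z(U)^\Gamma$ and $a\in\C$. Suppose that
$\varepsilon$ vanishes identically on $V_a$ and $\delta$ does not. Then, for
suitable $p$, there is no coordinate map $\xi'$ such that
$$\rho_\delta(g)\,\xi'(\g_\kk)\subset\xi'(\g_\kk)+\varepsilon^2\cZ
\qquad\text{for all }g\in\Gamma .$$
\end{proposition}

We first construct a homomorphism $j$ and compute part of $T(j)$. Put
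$$\Lambda=\kk[\zeta^{\pm1},y],\qquad t=y^p-y .$$
Let $\gamma$ act trivially on $\Lambda$, let $\tau$ act by
$(\zeta,y)\mapsto(-\zeta,-y)$, and in type $A_2$ let $\sigma$ act by
$(\zeta,y)\mapsto(-\zeta,y)$. We write $\bar u=\tau(u)$ for $u\in\Lambda$.
Define a linear map $\nu:\g_\kk\to\Lambda$ by
$$\nu(e_\theta)=\zeta,\qquad \nu(h_\theta)=0,\qquad
\nu(f_\theta)=\frac{\varpi(h_\theta)^2\,t^2}{4\zeta},\qquad
\nu|_\ft=t\varpi|_\ft,$$
with $\nu=0$ on the other root spaces and on the complementary ideal.

The polynomial $h_\theta^2+4e_\theta f_\theta$ takes the same value at $\nu$
and at $t\varpi$. Hence so does every $SL_2$-invariant polynomial on the
dual of $\ft\oplus\langle e_\theta,h_\theta,f_\theta\rangle$, and in
particular so does every element of $(\Sym\g_\kk)^G$. Since $a$ reduces to
an element of $\mathbb{F}_p$, we have $\wp(a\beta+y\varpi)=t\varpi$. By (Z1)
there is therefore a homomorphism $j:\cZ\to\Lambda$ with
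$$j\xi=\nu,\qquad j(F)=F(a\beta+y\varpi)\quad\text{for }F\in\cZ_0 .$$
It is equivariant for the untwisted action of $\Gamma$. For $\nu$ this is
immediate. On $\cZ_0$ the group $\Gamma^+$ acts trivially, and $\tau$ acts
through $-1$ on the weights of $\g_1$; so it suffices to note that
$-s_\beta(a\beta+y\varpi)=a\beta-y\varpi$. By our assumptions,
$j(\varepsilon)=0$ and $j(\delta)\neq0$.

Put $X=j(x^p)$, so that $\bar X=-X$. Outside type $A_2$ we have $X=\zeta$.
In type $A_2$ we have $X=j(\delta)^pj(c_3)^p\in\kk[y]$. This polynomial is
not constant: if we scale $\varpi$ to be $\operatorname{diag}(-2,1,1)$, then
$j(c_3)=6y(a^2-y^2)$. In all cases $j$ extends to a map
$\cZ'\to\Lambda[(1-X^2)^{-1}]$, and Lemma \ref{exp}(a) gives $jE_\pm=j$. So
$j$ is equivariant for $\rho_\delta$ as well.

The two actions of $\Gamma$ agree on $\gamma$. Let $T$ be the
$\eta$-eigenspace of $\gamma$ in $T(j)$. It carries two $\Lambda$-valued
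skew-hermitian forms,
$$\langle v,v'\rangle_0=\omega(v,\tau v'),\qquad
\langle v,v'\rangle=\omega(v,\rho_\delta(\tau)v').$$

\begin{lemma}\label{basis}
The $\Lambda$-module $T$ is free with basis $b_1=d\xi(e_1)$,
$b_2=d\xi(\tau e_2)$. This basis is orthogonal for
$\langle\ ,\ \rangle_0$. Put $s_i=\langle b_i,b_i\rangle_0$. Then
$s_1\in\kk^*\zeta$. In type $A_2$ we have $s_2=-s_1$, and otherwise
$s_2\in\kk^*t$.
\end{lemma}

\begin{proof}
The orthogonality and the values of $s_i$ follow from (P3). We apply
\eqref{Tj} to $\xi$. The form $\nu([b,b'])$ pairs $M_i$ only with
$\tau M_i$, so $T$ is the direct sum of the images of $M_1\otimes\Lambda$
and $M_2\otimes\Lambda$.

The determinant of the pairing between $M_1$ and $\tau M_1$ is an
$SL_2$-invariant polynomial in $\nu$. It vanishes at $t\varpi$, since
$\varpi(h_\beta)=0$. Hence it vanishes at $\nu$. The entry
$\nu([e_1,\tau e_1])$ of this $2\times2$ matrix is a unit. So the image of
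$M_1\otimes\Lambda$ is free on $b_1$. In type $A_2$ the same argument
applies to $M_2$. In the other types $M_2$ is spanned by $\tau e_2$, and
$s_2\neq0$.
\end{proof}

\begin{lemma}\label{nobasis}
Outside type $A_2$, the module $T$ has no orthogonal basis for
$\langle\ ,\ \rangle$. In type $A_2$, it has no such basis $v,v'$ for which
$\Lambda v$ is $\sigma$-stable.
\end{lemma}

\begin{proof}
Invert $1-X^2$. By Lemma \ref{exp}(a),
$$E_+b_1=b_1,\quad E_+b_2=b_2+As_2b_1,\qquad
E_-b_1=b_1+\bar As_1b_2,\quad E_-b_2=b_2 .$$
Here $A=C\,r(X)$, where $C=2j(\delta)^{2p}$ in type $A_2$ and
$C=j(\delta)^{2p}$ otherwise. Thus $C=\bar C$ is a nonzero element of
$\kk[y]$. Since $E$ preserves $\omega$, we have
$\langle v,v'\rangle=\langle E^{-1}v,E^{-1}v'\rangle_0$.

For $v=v_1b_1+v_2b_2\in T$ these formulas give
$$E^{-1}v=\frac{u}{1-X}\,b_1+\frac{w}{1+X}\,b_2,$$
where $u,w\in\Lambda$ are defined by
\begin{align*}
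u&=(1-X)v_1-C(1+X)^Ns_2v_2,\\
w&=(1+X)v_2-C(1-X)^{N-1}s_1u .
\end{align*}
Put $c=-2^{N-1}C$. As $N\geq2$, we obtain
\begin{gather}
u\equiv cs_2w \bmod (1-X),\qquad w\equiv cs_1u \bmod (1+X),\label{cong}\\
s_1u\bar u+s_2w\bar w=(1-X^2)\langle v,v\rangle .\label{norm}
\end{gather}

Suppose that $v,v'$ is an orthogonal basis. The determinant of $E$ is $1$,
and the units of $\Lambda$ are the nonzero scalar multiples of powers of
$\zeta$. Comparing Gram determinants, we get
\begin{equation}\label{gram}
\langle v,v\rangle\langle v',v'\rangle\in\kk^*\zeta^{2n}s_1s_2
\qquad\text{for some }n\in\mathbb{Z}.
\end{equation}
Below, degrees are taken with respect to $\zeta$.

Assume first that we are not in type $A_2$. Then $X=\zeta$, and
$s_1=q\zeta$ with $q\in\kk^*$. By \eqref{gram}, each of
$\langle v,v\rangle$ and $\langle v',v'\rangle$ is a power of $\zeta$ times
a divisor of $t$ in $\kk[y]$, and one of the two exponents is even. After
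interchanging $v$ and $v'$ if necessary, and multiplying $v$ by a power of
$\zeta$, we may assume that $\langle v,v\rangle\in\kk[y]$ divides $t$.

The highest and lowest degrees of $s_1u\bar u$ are odd, and those of
$s_2w\bar w$ are even. So there is no cancellation in the highest or lowest
degree of \eqref{norm}, and both summands involve only the degrees $0,1,2$.
Hence
$$u\in\kk[y],\qquad w=w_0+w_1\zeta,\quad w_0,w_1\in\kk[y].$$
The terms of degree $0$ in \eqref{norm} give
$\langle v,v\rangle=s_2w_0\bar w_0$. As this divides $t$, we see that $w_0$
is a nonzero constant. On the other hand, \eqref{cong} reads
$u=cs_2(w_0+w_1)$ and $w_0-w_1=-qcu$. Therefore
$$2w_0=(1-qc^2s_2)(w_0+w_1).$$
This is impossible, since $1-qc^2s_2$ is a nonconstant polynomial.

Assume now that we are in type $A_2$ and that $\Lambda v$ is
$\sigma$-stable. Then $\sigma v$ is a unit multiple of $v$, and $\sigma^2=1$
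forces $\sigma v=\pm v$. The automorphism $\sigma$ commutes with $E$, fixes
$b_1$ and $X$, and changes the signs of $b_2$ and $\zeta$. So one of $u,w$
is even in $\zeta$ and the other is odd. By \eqref{gram},
$\langle v,v\rangle$ is a unit. By \eqref{norm},
$$u\bar u-w\bar w\in\Lambda^*\cdot(1-X^2),$$
and since $X\in\kk[y]$ this element involves a single power of $\zeta$. The
extreme degrees of $u\bar u$ are not congruent modulo $4$ to those of
$w\bar w$. Hence $u=0$ or $w=0$.

If $w=0$, then $1-X$ divides $u$ by the first congruence in \eqref{cong},
and the quotient is a unit by the last display. The second congruence then
shows that $1+X$ divides $c$. In the same way, if $u=0$ then $1-X$ divides
$c$. But $c$ is a nonzero scalar multiple of a power of $j(\delta)$, and
$j(\delta)$ divides $X$. So the nonconstant polynomials $1\pm X$ are coprime
to $c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
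Suppose that $\xi'$ exists. Substituting $\zeta=t$ in $j$ gives a
homomorphism $j_0:\cZ\to\kk[y]$. The maximal ideal $\m=j_0^{-1}(y\kk[y])$
contains $\xi(\g_\kk)$ and $\varepsilon$, and it does not contain
$1-x^{2p}$. By Lemma \ref{tangent} we may assume that
$\xi'\equiv\xi\bmod\m^2$.

Let $g\in\Gamma$ and $b\in\g_\kk$. By assumption
$\rho_\delta(g)\xi'(b)\equiv\xi'(b')\bmod\varepsilon^2\cZ$ for some
$b'\in\g_\kk$. Reducing modulo $\m^2$ and using Lemma \ref{exp}(b), we find
that $\xi(gb)\equiv\xi(b')$. So $b'=gb$ by Lemma \ref{tangent}. Since
$\varepsilon^2\in J^2$, two things follow. The map $\nu'=j\xi'$ is
$\Gamma$-equivariant. Moreover, under the isomorphism \eqref{Tj} given by
$\xi'$, the action $\rho_\delta$ on $T(j)$ is induced by the untwisted
action of $\Gamma$ on $\g_\kk\otimes\Lambda$.

Being $\gamma$-invariant, $\nu'$ vanishes on the nontrivial eigenspaces of
$\gamma$. By (P1) it vanishes on all nonzero weight spaces of $\ft$. So the
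form $\nu'([b,b'])$ pairs only opposite weights, and its radical is a sum of
weight spaces. Let $T_i\subset T$ be the $\Lambda$-span of $d\xi'(M_i)$. By
(P2) we have $T=T_1\oplus T_2$. Since $\tau$ reverses the weights of $\ft$,
the summands are orthogonal for $\langle\ ,\ \rangle$. In type $A_2$ they
are $\sigma$-stable.

Both summands are nonzero. Indeed, by (P3) the element
$j_0\xi([e_i,\tau e_i])$ is a nonzero scalar multiple of $t$, so it is not
divisible by $y^2$. Since $j_0\xi'\equiv j_0\xi\bmod y^2$, we get
$\nu'([e_i,\tau e_i])\neq0$ for $i=1,2$.

As $T$ is free of rank two, $T_1$ and $T_2$ are projective of rank one. They
are free because $\Lambda$ is factorial. This contradicts Lemma
\ref{nobasis}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{morita}]
The map $\h^*\to\Spec Z(U)$ is finite. So each $V_a$ is a closed curve in
the image of the plane $\C\beta+\C\varpi$, which is an irreducible
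$\tau$-stable surface. Choose an element of $Z(U)$ that vanishes on $V_a$
but not on this surface, and let $\delta_a\in Z(U)^\Gamma$ be its product
with its $\tau$-translate. The set
$$\Sigma_a=\{a'\in\C:\delta_a\text{ vanishes identically on }V_{a'}\}$$
is finite and contains $a$. Let $R_a$ be the fixed ring of
$\Gamma_{\delta_a}$ in $U$. By Lemmas \ref{lift} and \ref{action}, its
center is $Z(U)^\Gamma$.

Suppose that $R_a$ is Morita equivalent to $U^{\Gamma'}$ for a finite
subgroup $\Gamma'\subset\Aut(\g)$. Let $\psi$ be given by Lemma \ref{lift}.
Then $\psi^{-1}\xi$ is a coordinate map whose image is
$\Gamma_{\delta_a}$-stable. This contradicts Proposition \ref{key}, applied
with $\varepsilon=0$ and a curve $V_{a'}$ such that $a'\notin\Sigma_a$. In
particular, $\Gamma_{\delta_a}$ is not linearizable.

It remains to show that each Morita class contains $R_a$ for only countably
many $a$. Suppose first that an equivalence between $R_a$ and $R_{a'}$
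induces the identity on $Z(U)^\Gamma$. Apply Lemma \ref{lift} with
$\varepsilon=\delta_{a'}$, so that $\psi(\varepsilon)=\varepsilon$. By Lemma
\ref{action}, the action of $\Gamma_{\delta_{a'}}$ on $\cZ$ agrees with the
untwisted one modulo $\varepsilon^2U_\kk\cap\cZ=\varepsilon^2\cZ$. Hence
$\xi'=\psi^{-1}\xi$ satisfies the inclusion in Proposition \ref{key} for
$\delta=\delta_a$. As $\varepsilon$ vanishes on $V_{a'}$, the proposition
forces $a'\in\Sigma_a$.

Next we claim that only countably many automorphisms $\kappa$ of
$Z(U)^\Gamma$ arise from Morita equivalences between the rings $R_a$. The
algebra $U$ is a finite $R_a$-module \cite{M}, and it contains $R_a$ as a
bimodule direct summand. So a nonzero finite-dimensional $R_a$-module
induces to a nonzero finite-dimensional $U$-module. It follows that the
central characters of finite-dimensional simple $R_a$-modules are exactly
the restrictions to $Z(U)^\Gamma$ of those of finite-dimensional simple
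$U$-modules. These form a Zariski dense set of $\mathbb{Q}$-points of
$\Spec Z(U)^\Gamma$, independent of $a$. Every $\kappa$ preserves this set.
So $\kappa$ is defined over $\mathbb{Q}$, and the claim follows.

Now fix $a_0$. For every $a$ such that $R_a$ is Morita equivalent to
$R_{a_0}$, choose an equivalence, and let $\kappa_a$ be the induced
automorphism of $Z(U)^\Gamma$. If $\kappa_a=\kappa_{a'}$, then
$a'\in\Sigma_a$, as we have seen. Thus the map $a\mapsto\kappa_a$ has finite
fibers and countable image, so there are only countably many such $a$.

The rings $R_a$, $a\in\C$, therefore fall into a continuum of Morita
classes. Choosing one $a$ for each class proves Theorem \ref{morita}.
Conjugate subgroups have isomorphic fixed rings, so Theorem \ref{main}
follows.
\end{proof}

\end{document}
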